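\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\Kac}[1]{\mathbf{K}_{\rm ac}(#1\mbox{-}\mathrm{Inj})}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title[Singular equivalences with level one]{Singular equivalences with level one for quadratic monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu and Wang constructed a bimodule that induces a singular equivalence between a quadratic monomial algebra and an algebra with radical square zero. They showed that in the Gorenstein case it belongs to a singular equivalence with some level. We give an elementary proof of their theorem by writing down a second bimodule and computing the two tensor products. The proof needs no Gorenstein hypothesis, and the level is always one.
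\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. The \emph{singularity category} $\Dsg(A)$ of a finite dimensional $k$-algebra $A$ is obtained from the bounded derived category of finitely generated $A$-modules by taking the Verdier quotient by the perfect complexes \cite{Buc, Or}. It is closely related to $\Kac{A}$, the homotopy category of acyclic complexes of injective $A$-modules \cite{Kra}. A triangle equivalence between singularity categories is called a \emph{singular equivalence}. An important source of these is Wang's notion of a \emph{singular equivalence with level} \cite{Wan}, which consists of two bimodules that are inverse to each other up to syzygies.

Suppose that $A$ is quadratic monomial, and let $B$ be the algebra with radical square zero on its relation quiver. Chen \cite{Chen} found a singular equivalence between $A$ and $B$. Chen, Liu and Wang then constructed an $A$-$B$-bimodule $M$ and proved the following in \cite[Theorem~6.2]{CLW}. The functors
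\begin{equation}\label{equ:functors}
\begin{aligned}
M\otimes_B-&\colon \Dsg(B)\longrightarrow \Dsg(A),\\
\Hom_A(M,-)&\colon \Kac{A}\longrightarrow \Kac{B}
\end{aligned}
\end{equation}
are triangle equivalences; and if $A$ is Gorenstein, there is a bimodule $N$ such that $(M,N)$ defines a singular equivalence with some level. In \cite[Proposition~7.3]{CLW}, they obtain such an $N$ under a weaker condition on the relation quiver.

Their proof treats the three assertions in turn. The first functor is identified with Chen's equivalence by means of stabilization. The second is handled through dg singularity categories and the compact generation results of \cite{Kra}. Finally, $N$ is taken to be a sufficiently high syzygy of $\Hom_A(M,A)$, using a perfectness criterion of Dalezios \cite{Da}. This last step requires $\Hom_A(M,A)$ to have finite projective dimension over $B$, and gives no explicit $N$ or level.

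We start from $N$ instead, and take it to be the mirror image of $M$, with a change of sign. Comparing bases of paths, we find bimodule isomorphisms
\[
M\otimes_B N\simeq \Omega_A \quad\mbox{and}\quad N\otimes_A M\simeq \Omega_B\oplus(\mbox{a projective bimodule}),
\]
where $\Omega_A$ and $\Omega_B$ are the first bimodule syzygies of $A$ and $B$. All three assertions follow at once, for \emph{every} quadratic monomial algebra and with level one; see Theorem~\ref{thm:main}. No result of \cite{Chen, CLW, Da, Kra} is assumed. In particular, Chen's singular equivalence is reproved along the way. As far as we know, the existence of $N$ without any hypothesis on $A$ is new.

The bimodule $M$ and the proof of its one-sided projectivity are due to \cite{CLW}. Lemmas~\ref{lem:level} and~\ref{lem:omega} are known, and are proved here for completeness. The choice of $N$ was suggested by the work of Holdaway and Smith \cite{HS}, which compares a monomial algebra with the path algebra of its Ufnarovskii graph and is a Koszul dual counterpart of the present situation. The shape of the two isomorphisms above is that of an elementary strong shift equivalence in the sense of Williams \cite{Wil}; see \cite{Smi} for its use with path algebras.

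Section~2 reduces the theorem to the existence of two short exact sequences. In Section~3, we describe $\Omega_A$ and $\Omega_B$. In Section~4, we define $M$ and $N$, compute their tensor products and deduce the theorem.

All algebras and bimodules are finite dimensional, with $k$ acting centrally. Modules are left modules unless stated otherwise, and $\Sigma$ is the translation functor.

\section{Singular equivalences with levels}

This section contains all the homological algebra that we need. Here $A$ and $B$ are arbitrary algebras. We write $A^e=A\otimes_k A^{\rm op}$, and $\Omega_{A^e}$ for the syzygy functor on the stable category of $A$-$A$-bimodules.

Let $M$ be an $A$-$B$-bimodule that is projective on each side. Then $M\otimes_B-$ is exact and preserves finitely generated projective modules. Its right adjoint $\Hom_A(M,-)$ is exact and preserves injective modules. So $M$ gives two triangle functors as in \eqref{equ:functors}.

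\begin{defn}[{\cite{Wan}; see also \cite[Definition~4.4]{CLW}}]
An $A$-$B$-bimodule $M$ and a $B$-$A$-bimodule $N$ define a \emph{singular equivalence with level $n$} if both are projective on each side, and
\[
M\otimes_BN\simeq\Omega^n_{A^e}(A),\qquad N\otimes_AM\simeq\Omega^n_{B^e}(B)
\]
in the respective stable categories of bimodules.
\end{defn}

The next lemma is a special case of \cite[Remark~2.2]{Wan} and \cite[Lemma~4.7]{CLW}. We follow the argument of the latter, but apply it to both composites, which removes the need for dg categories.

\begin{lem}\label{lem:level}
Let ${}_AM_B$ and ${}_BN_A$ be projective on each side. Suppose that there are exact sequences of bimodules
\[
0\to M\otimes_BN\to P\to A\to 0 \quad\mbox{and}\quad 0\to N\otimes_AM\to P'\to B\to 0
\]
with $P$ and $P'$ projective bimodules. Then $(M,N)$ defines a singular equivalence with level one. Moreover, the functors \eqref{equ:functors} are triangle equivalences, with quasi-inverses $\Sigma\circ(N\otimes_A-)$ and $\Sigma^{-1}\circ\Hom_B(N,-)$, respectively.
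\end{lem}

\begin{proof}
The first assertion holds by the definition of syzygies. Put $L=M\otimes_BN$. The first sequence splits on each side, and $P$ is a direct summand of $(A\otimes_kA)^r$ for some $r$.

For a bounded complex $X$ of finitely generated $A$-modules, we get an exact sequence of complexes
\[
0\longrightarrow L\otimes_AX\longrightarrow P\otimes_AX\longrightarrow X\longrightarrow 0,
\]
natural in $X$. Its middle term is a direct summand of $(A\otimes_kX)^r$, hence perfect. The connecting morphism is therefore a natural isomorphism in $\Dsg(A)$:
\[
X\simeq\Sigma(L\otimes_AX)=\Sigma(M\otimes_B(N\otimes_AX)).
\]

For an acyclic complex $Y$ of injective $A$-modules, we get an exact sequence
\[
0\longrightarrow Y\longrightarrow \Hom_A(P,Y)\longrightarrow \Hom_A(L,Y)\longrightarrow 0,
\]
natural in $Y$. It splits in each degree, because the terms of $Y$ are injective. Its middle term is a direct summand of $\Hom_k(A,Y)^r$. This complex is contractible, since a $k$-linear contracting homotopy of $Y$ induces an $A$-linear one of $\Hom_k(A,Y)$. The connecting morphism is therefore a natural isomorphism in $\Kac{A}$:
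\[
\Hom_B(N,\Hom_A(M,Y))\simeq\Hom_A(L,Y)\simeq\Sigma Y.
\]

The hypotheses are symmetric in $(A,M)$ and $(B,N)$, so the same holds for the composites in the other order.
\end{proof}

\section{Quadratic monomial algebras and relation quivers}

In this section, we introduce the two algebras and describe their first bimodule syzygies.

Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$. A path $p$ runs from $s(p)$ to $t(p)$, and paths are composed from right to left. The trivial path at a vertex $i$ is $e_i$. Let $\F$ be a set of paths of length two, and assume that the \emph{quadratic monomial algebra} $A=kQ/(\F)$ is finite dimensional. A path is \emph{nonzero} if none of its subpaths belongs to $\F$. The nonzero paths form a basis of $A$.

Put $E=kQ_0$ and $V=kQ_1$. The bimodule $A\otimes_EA=\bigoplus_{i\in Q_0}Ae_i\otimes_ke_iA$ is projective. We define $\Omega_A$ by the exact sequence
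\begin{equation}\label{equ:omega}
0\longrightarrow\Omega_A\longrightarrow A\otimes_EA\longrightarrow A\longrightarrow0,
\end{equation}
whose last nonzero map is the multiplication. The following presentation of $\Omega_A$ is the beginning of the standard bimodule resolution of $A$; see \cite{Bar, BK}.

\begin{lem}\label{lem:omega}
Let $C$ be the quotient of $A\otimes_EV\otimes_EA$ by the span of the elements
\begin{equation}\label{equ:rel}
a\alpha\otimes\beta\otimes b+a\otimes\alpha\otimes\beta b \qquad (a,b\in A,\ \alpha\beta\in\F).
\end{equation}
Then $a\otimes\alpha\otimes b\mapsto a\alpha\otimes b-a\otimes\alpha b$ induces an isomorphism $j\colon C\to\Omega_A$ of $A$-$A$-bimodules.
\end{lem}

\begin{proof}
The element \eqref{equ:rel} is sent to $a\alpha\beta\otimes b-a\otimes\alpha\beta b=0$, so $j$ is well defined. Let $d\colon kQ\to C$ be the derivation with $d(e_i)=0$ and $d(\alpha)=1\otimes\alpha\otimes1$. By \eqref{equ:rel} it vanishes on $\F$, so it descends to $A$. We have $jd(a)=a\otimes1-1\otimes a$, because both sides are derivations and they agree on vertices and arrows. Define $\rho\colon A\otimes_EA\to C$ by $\rho(a\otimes b)=d(a)b$. Then
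\[
\rho j(a\otimes\alpha\otimes b)=d(a\alpha)b-d(a)\alpha b=a\otimes\alpha\otimes b,
\qquad
j\rho(a\otimes b)=a\otimes b-1\otimes ab.
\]
Thus the restriction of $\rho$ to $\Omega_A$ is inverse to $j$.
\end{proof}

The \emph{relation quiver} $\R$ of $A$ has vertex set $Q_1$, and one arrow $[\alpha\beta]\colon\beta\to\alpha$ for each $\alpha\beta\in\F$; see \cite{CSZ}. The \emph{associated algebra with radical square zero} is $B=k\R/J^2$, where $J$ is the arrow ideal. The idempotents $e_\alpha$ and the arrows $[\alpha\beta]=e_\alpha[\alpha\beta]e_\beta$ form a basis of $B$, and any product of two arrows is zero.

Put $K=\bigoplus_{\alpha\in Q_1}ke_\alpha$. As in \eqref{equ:omega}, let $\Omega_B$ be the kernel of the multiplication $B\otimes_KB\to B$. The projective bimodule $B\otimes_KB$ has a basis consisting of the elements $e_\alpha\otimes e_\alpha$, $[\alpha\beta]\otimes e_\beta$, $e_\alpha\otimes[\alpha\beta]$ and $[\gamma\alpha]\otimes[\alpha\beta]$. Hence $\Omega_B$ has the basis
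\begin{equation}\label{equ:basis}
\begin{aligned}
\omega_{\alpha\beta}&=[\alpha\beta]\otimes e_\beta-e_\alpha\otimes[\alpha\beta] &&(\alpha\beta\in\F),\\
\omega_{\gamma\alpha\beta}&=[\gamma\alpha]\otimes[\alpha\beta] &&(\gamma\alpha,\ \alpha\beta\in\F).
\end{aligned}
\end{equation}
The arrows of $\R$ annihilate each $\omega_{\gamma\alpha\beta}$ on both sides, and
\begin{equation}\label{equ:action-omega}
[\gamma\alpha].\omega_{\alpha\beta}=-\omega_{\gamma\alpha\beta},\qquad
\omega_{\gamma\alpha}.[\alpha\beta]=\omega_{\gamma\alpha\beta}.
\end{equation}

\section{An explicit pair of bimodules}

We keep the algebras $A$ and $B$ of the previous section, and construct a pair of bimodules to which Lemma~\ref{lem:level} applies. Set
\[
M=A\otimes_EV \quad\mbox{and}\quad N=V\otimes_EA,
\]
with the obvious left $A$-action on $M$ and right $A$-action on $N$. The tensors $p\otimes\alpha$, with $\alpha$ an arrow and $p$ a nonzero path such that $s(p)=t(\alpha)$, form a basis of $M$. Likewise, the tensors $\alpha\otimes p$ with $s(\alpha)=t(p)$ form a basis of $N$.

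We let $B$ act on the other side. The idempotent $e_\alpha$ acts as the projection onto $A\otimes\alpha\subseteq M$, respectively onto $\alpha\otimes A\subseteq N$. For $\alpha\beta\in\F$ and $a\in A$, put
\begin{equation}\label{equ:action}
(a\otimes\alpha).[\alpha\beta]=a\alpha\otimes\beta,\qquad
[\alpha\beta].(\beta\otimes a)=-\alpha\otimes\beta a.
\end{equation}
On the remaining summands, $[\alpha\beta]$ acts as zero. Acting by two arrows in succession gives zero, because the paths in $\F$ vanish in $A$. These actions commute with those of $A$. So $M$ is an $A$-$B$-bimodule and $N$ is a $B$-$A$-bimodule. Writing $(p,\alpha)$ for $p\otimes\alpha$, one sees that $M$ is exactly the bimodule of \cite[Section~6]{CLW}.

\begin{lem}\label{lem:proj}
Both $M$ and $N$ are projective on each side.
\end{lem}

\begin{proof}
As a left module, $M\simeq\bigoplus_{\alpha\in Q_1}Ae_{t(\alpha)}$. For the right module structure, consider a basis element $q\otimes\beta$. If the path $q\beta$ is not nonzero, then $q=p\alpha$ for a unique path $p$ and arrow $\alpha$, and $\alpha\beta\in\F$. In this case $q\otimes\beta=(p\otimes\alpha).[\alpha\beta]$. It follows that the homomorphism of right $B$-modules
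\[
\bigoplus_{p\alpha\ \text{nonzero}}e_\alpha B\longrightarrow M,
\]
which sends the generator $e_\alpha$ of the summand indexed by $p\alpha$ to $p\otimes\alpha$, maps the standard basis bijectively onto the basis of $M$. So it is an isomorphism. For $N$, read the paths in the opposite direction; the bases then correspond up to sign.
\end{proof}

We now compute the two tensor products.

\begin{prop}\label{prop:MN}
There is an isomorphism $M\otimes_BN\simeq\Omega_A$ of $A$-$A$-bimodules.
\end{prop}

\begin{proof}
Identify $M\otimes_KN=\bigoplus_\alpha Me_\alpha\otimes_ke_\alpha N$ with $A\otimes_EV\otimes_EA$ by
\[
(a\otimes\alpha)\otimes(\alpha\otimes b)\longmapsto a\otimes\alpha\otimes b.
\]
Since $B$ is spanned by $K$ and the arrows of $\R$, the bimodule $M\otimes_BN$ is the quotient of $M\otimes_KN$ by the span of the elements
\[
(a\otimes\alpha).[\alpha\beta]\otimes(\beta\otimes b)-(a\otimes\alpha)\otimes[\alpha\beta].(\beta\otimes b)
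\qquad(a,b\in A,\ \alpha\beta\in\F).
\]
By \eqref{equ:action}, these are precisely the elements \eqref{equ:rel}. Now apply Lemma~\ref{lem:omega}.
\end{proof}

\begin{prop}\label{prop:NM}
There is an isomorphism of $B$-$B$-bimodules
\[
N\otimes_AM\simeq\Omega_B\oplus\bigoplus_{w}Be_{\alpha_n}\otimes_ke_{\alpha_1}B,
\]
where $w=\alpha_n\cdots\alpha_1$ runs through the nonzero paths of length $n\geq2$.
\end{prop}

\begin{proof}
We have $N\otimes_AM=V\otimes_EA\otimes_EV$. Write a path in $Q$ of length at least two as $u=\alpha p\beta$, with $\alpha$ and $\beta$ arrows. Call $p$ the \emph{interior} of $u$, and put $\langle u\rangle=\alpha\otimes p\otimes\beta$. Let $U$ be the set of such paths whose interior is nonzero. The elements $\langle u\rangle$ with $u\in U$ form a basis of $N\otimes_AM$, and $\langle u\rangle=0$ for $u\notin U$. By \eqref{equ:action}, we have
\begin{equation}\label{equ:words}
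\langle u\rangle=e_\alpha.\langle u\rangle.e_\beta,\qquad
[\gamma\alpha].\langle u\rangle=-\langle\gamma u\rangle,\qquad
\langle u\rangle.[\beta\delta]=\langle u\delta\rangle
\end{equation}
for $\gamma\alpha,\beta\delta\in\F$. We obtain the decomposition from a partition of $U$.

First consider those $u\in U$ all of whose subpaths of length two lie in $\F$. The interior of such a path has length at most one. So these are exactly the paths $\alpha\beta$ and $\gamma\alpha\beta$ that index the basis \eqref{equ:basis}. By \eqref{equ:words}, the corresponding elements $\langle u\rangle$ span a sub-bimodule, in which the arrows of $\R$ annihilate each $\langle\gamma\alpha\beta\rangle$. Comparing \eqref{equ:words} with \eqref{equ:action-omega}, we see that $\langle u\rangle\mapsto\omega_u$ is an isomorphism from this sub-bimodule onto $\Omega_B$.

Now let $u$ be any other path in $U$. Among its subpaths of length two, only the leftmost and the rightmost can lie in $\F$, and at least one does not lie in $\F$. Those not in $\F$ are therefore consecutive. Together they make up a nonzero subpath of length at least two, which we call the \emph{core} of $u$. Given a nonzero path $w=\alpha_n\cdots\alpha_1$ with $n\geq2$, the paths in $U$ with core $w$ are
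\[
w,\quad \gamma w,\quad w\delta,\quad \gamma w\delta\qquad(\gamma\alpha_n\in\F,\ \alpha_1\delta\in\F).
\]
These paths are pairwise distinct, and they all lie in $U$ because their interiors are subpaths of $w$. By \eqref{equ:words}, the bimodule homomorphism
\[
Be_{\alpha_n}\otimes_ke_{\alpha_1}B\longrightarrow N\otimes_AM,\qquad x\otimes y\longmapsto x.\langle w\rangle.y
\]
sends the basis elements
\[
e_{\alpha_n}\otimes e_{\alpha_1},\quad [\gamma\alpha_n]\otimes e_{\alpha_1},\quad e_{\alpha_n}\otimes[\alpha_1\delta],\quad [\gamma\alpha_n]\otimes[\alpha_1\delta]
\]
to $\langle w\rangle$, $-\langle\gamma w\rangle$, $\langle w\delta\rangle$ and $-\langle\gamma w\delta\rangle$, respectively. Hence it is an isomorphism onto the span of the elements $\langle u\rangle$ for which $u$ has core $w$. This accounts for every basis element exactly once.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be any finite dimensional quadratic monomial algebra, let $B$ be its associated algebra with radical square zero, and let $M$ and $N$ be the bimodules above.
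\begin{enumerate}
\item The functors
\[
M\otimes_B-\colon\Dsg(B)\to\Dsg(A),\qquad \Hom_A(M,-)\colon\Kac{A}\to\Kac{B}
\]
are triangle equivalences. Their quasi-inverses are $\Sigma\circ(N\otimes_A-)$ and $\Sigma^{-1}\circ\Hom_B(N,-)$, respectively.
\item The pair $(M,N)$ defines a singular equivalence with level one.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:NM}, we have $N\otimes_AM\simeq\Omega_B\oplus W$ with $W$ a projective bimodule. Together with Proposition~\ref{prop:MN}, this gives exact sequences of bimodules
\[
0\to M\otimes_BN\to A\otimes_EA\to A\to0,
\]
\[
0\to N\otimes_AM\to(B\otimes_KB)\oplus W\to B\to0,
\]
whose middle terms are projective. In view of Lemma~\ref{lem:proj}, both statements follow from Lemma~\ref{lem:level}.
\end{proof}

\begin{rem}
(1) The theorem contains \cite[Theorem~6.2]{CLW}, and also the singular equivalence with level in \cite[Proposition~7.3]{CLW}. That proposition in addition determines when $\Hom_A(M,A)$ has finite projective dimension over $B$. This criterion plays no role in our proof, and we do not reprove it.

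(2) The level cannot be lowered in general, since level zero yields an equivalence of stable module categories. If $Q$ is the quiver $1\to2$, then $B=k$ has zero stable category, while $A$ does not.

(3) Chen, Li and Wang \cite{CLiW} prove that the weak form of Keller's conjecture on singular Hochschild cochains holds for quiver algebras with radical square zero, and is invariant under singular equivalences with levels. By Theorem~\ref{thm:main}, it thus holds for all quadratic monomial algebras. This consequence is not new: the recent preprint \cite{XZ} treats all split finite dimensional algebras.
\end{rem}

The method of \cite[Propositions~4.8 and~4.10]{CLW} needs one of the two duals of $M$ to have finite projective dimension on the appropriate side. We end with an algebra for which neither does.

\begin{exm}
Let $A=k\langle x,y\rangle/(x,y)^2$. The quiver $\R$ has two vertices, with one arrow for each ordered pair of vertices. Each vertex has in-degree two and carries a loop. By the criterion in \cite[Proposition~7.3]{CLW}, the $B$-module $\Hom_A(M,A)$ has infinite projective dimension.

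By the proof of Lemma~\ref{lem:proj}, we have $M\simeq B$ as right $B$-modules. Under this isomorphism, $x$ and $y$ act as left multiplication by $[xx]+[xy]$ and $[yx]+[yy]$. So the right $A$-module $\Hom_{B^{\rm op}}(M,B)\simeq B$ has dimension six, and its radical has dimension two. It is not free, and since $A$ is local, it has infinite projective dimension.

Nevertheless, $(M,N)$ defines a singular equivalence with level one. As $A$ has no nonzero paths of length two, we even have $M\otimes_BN\simeq\Omega_A$ and $N\otimes_AM\simeq\Omega_B$.
\end{exm}

\end{document}
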